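\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{ThmOne}{Theorem 1}
\newtheorem*{ThmTwo}{Theorem 2}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\defn[1]{{\bf #1}}
\newcommand\BKc{\widetilde c}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathcal L}
\newcommand\HH{\mathcal H}
\newcommand\BB{\mathcal B}
\newcommand\RR{\mathcal R}
\newcommand\MM{\mathcal M}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Kos{Kos}
\DeclareMathOperator\Res{Res}

\begin{document}

\title{Product formulae for symplectic\\ Belkale-Kumar coefficients}
\author{Claude}
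\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Belkale-Kumar coefficient of $G/P$ determines one smaller coefficient
for each Levi subgroup of relative rank one. For $G=GL_n$, Knutson and
Purbhoo stated that it is the product of these; that fails on
$F\ell(3,6;9)$.

We prove an exact product formula for every flag manifold of $Sp_{2n}$:
the coefficient is the product of its rank one coefficients, times an
explicit ratio of binomial coefficients which is at most $1$.
A corrected formula for $GL_n$ is a special case.

The resulting inequality, and with it a rank one test for a coefficient
to equal $1$, also holds for odd orthogonal groups. Both fail in types
$D$ and $E$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, and statement of results}

Give $M=\CC^N$ a symplectic form ($N=2n$) or a nondegenerate symmetric
form ($N=2n+1$). Let $G$ be $Sp_{2n}$ or $SO_{2n+1}$, and $G/P$ a manifold
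of isotropic flags $V_1<\dots<V_r$. Together with the $V_j^\perp$, such a
flag cuts $M$ into subquotients $Q_x$, labeled in order by the letters
\[ 1<\dots<r<0<\bar r<\dots<\bar 1. \]
Thus $Q_1=V_1$, $Q_0=V_r^\perp/V_r$ and $Q_{\bar j}=Q_j^*$. Schubert
varieties are indexed by words $\pi$ with $\dim Q_x$ copies of $x$ and
$\pi_{N+1-p}=\overline{\pi_p}$, where $\bar0=0$. Given a complete isotropic
flag $M=F^1>\dots>F^N>0$, the Schubert cell of $\pi$ consists of the flags
for which the jump from $F^p$ to $F^{p+1}$ occurs in $Q_{\pi_p}$. For $GL_n$
we use only the letters $1,\dots,r$ and impose no symmetry, as in \cite{KP}.

Fix three words $\pi^1,\pi^2,\pi^3$. Their \defn{Belkale-Kumar coefficient}
$\BKc$ is the triple intersection number if the triple is Levi-movable
(see \S\ref{sec:BK}), and $0$ otherwise. These numbers are the structure
constants of the product introduced in \cite{BK06}, and those equal to $1$
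index the regular faces of the eigencone \cite{Re10}.

Following \cite{KP}, to \defn{deflate} a triple to a set of letters is to
erase all the other letters. For $1\le j<i\le r$, the deflations to
$\{j,i\}$ and $\{j,\bar i\}$ are Grassmannian problems, whose intersection
numbers $c_{ji}$ and $c_{j\bar i}$ are Littlewood-Richardson coefficients.
The deflation to $\{j,0,\bar j\}$ is a problem on an isotropic Grassmannian,
with Belkale-Kumar coefficient $c_j$. We call these $r^2$ numbers the
\defn{rank one coefficients}. For $GL_n$ there are only the $c_{ji}$.

Theorem 3 of \cite{KP} asserts that $\BKc=\prod_{j<i}c_{ji}$ for $GL_n$.
This is not always so. Take all three words to be $123123123$. Each $c_{ji}$
is $c_{21,21}^{321}=2$, so the triple is Levi-movable, and projecting
$F\ell(3,6;9)$ to $Gr(3,9)$ gives (by proposition \ref{prop:fibration})
\[ \BKc=c_{42,42}^{642}\cdot c_{21,21}^{321}=3\cdot2=6\neq 8. \]
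The gap is in the surjectivity part of \cite[Theorem 2]{KP}: an overlay of
two honeycombs with equal boundaries does not record which is which. The
example does not affect the puzzle rule of \cite{KP}, which we will not use.

Our main result is an exact formula, valid for the symplectic group.

\begin{ThmOne}[in \S\ref{sec:product}]
Let $G=Sp_{2n}$. If some rank one coefficient vanishes then $\BKc=0$.
Otherwise
\[ \BKc=\nu\cdot\prod_j c_j\cdot\prod_{j<i}c_{ji}\,c_{j\bar i}, \]
where $\nu\in(0,1]$ is the product of ratios of binomial coefficients
defined in \eqref{eq:nuj} and \eqref{eq:nuji}. Moreover $\nu=1$ if and only
if $\nu=1$ for every deflation to $0$ and at most three pairs $\{j,\bar j\}$.
\end{ThmOne}

The ratios in $\nu$ come from one-parameter families of stable
constituents shared by several of the $Q_x$. They can be far from $1$: in
example \ref{ex:weyl}, $\BKc=2^rr!$ while the rank one coefficients multiply
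to $2^{r^2}$. Every $GL_n$ problem is a symplectic one, so the theorem also
corrects the formula of \cite{KP} (corollary \ref{cor:GL}).

Any $G/P$ has rank one coefficients $c_H$, one for each line $H$ spanned by
a restricted root (\S\ref{sec:other}). The natural hope is that at least the
inequality in theorem 1 is uniform. It is not, and we can say almost exactly
when it holds.

\begin{ThmTwo}[in \S\ref{sec:other}]
Let $G$ be simple, not of type $F_4$. The following are equivalent.
\begin{enumerate}
\item $\BKc\le\prod_H c_H$ for every $P$ and every triple.
\item For every $P$ and every triple, $\BKc=1$ if and only if all $c_H=1$.
\item The Dynkin diagram of $G$ has no trivalent vertex.
\end{enumerate}
\end{ThmTwo}

In types $A$, $B$, $C$ the regular faces of the eigencone are therefore
detected in rank one. We do not obtain an exact formula for the orthogonal
or exceptional groups, and we do not decide (1) or (2) for $F_4$.

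The earlier factorizations of Richmond \cite{Ri} and Ressayre \cite{Re11}
hold for all $G$ but have only $r$ factors. For isotropic Grassmannians,
Belkale and Kumar \cite{BK10} determined when $\BKc\ne0$, and Ressayre
\cite{Re12} when $\BKc=1$. For $P=B$, statement (2) holds in all types by
Francone and Ressayre \cite{FR}. Our determinants are those of \cite{Be} and
\cite{DSW}. Stable decompositions are due to Derksen and Weyman \cite{DW11}
(see also \cite{CK}), who, like the authors of \cite{KTT}, factored
Littlewood-Richardson coefficients on Horn facets. The $GL_n$ case of
theorem 1 is within reach of these methods. The symplectic case needs a
residue computation in the style of the Euler-Jacobi formula
(\S\ref{sec:trace}), and the two lemmas of \S\ref{sec:product}.

\section{The Belkale-Kumar product and filtered spaces}\label{sec:BK}

A \defn{filtered space} is a vector space with three decreasing
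$\mathbb Z$-filtrations $F_1^\bullet,F_2^\bullet,F_3^\bullet$. The indices of
the jumps are its \defn{weights}, and the three multisets of weights form
its \defn{type}. The filtered spaces of the same type as $A$ are
parametrized by a product $C_A$ of three flag manifolds. If $A$ carries a
form, we take isotropic flags. Subquotients inherit filtrations, and duals
have the negated weights, up to a shift that we suppress. Three complete
flags make $M$ a filtered space, and a point of $G/P$ lies in our three
Schubert cells exactly when the $m$th weights of each $Q_x$ are the positions
of $x$ in $\pi^m$.

For filtered spaces $A,B$, consider the diagonal map
\[ d_{A,B}:\Hom_\CC(A,B)\to\bigoplus_{m=1}^3
   \Hom_\CC(A,B)\big/\{f: f(F_m^pA)\subset F_m^pB\ \ \forall p\}. \]
Write $\Hom(A,B)$ for its kernel, $\Ext(A,B)$ for its cokernel, and $\ip AB$
for its index, which depends only on the types. The cokernel classifies
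extensions, and a short exact sequence in either variable gives a six-term
exact sequence. When $\ip AB=0$, put $\theta(A,B)=\det d_{A,B}$; this is
multiplicative in short exact sequences whose terms have index $0$.
Restricting $d_{A,A^*}$ to symmetric or skew forms gives indices
$\chi_\pm(A)$ and determinants $\theta_\pm(A)$.

The tangent space to $G/P$ has graded pieces $\Hom_\CC(Q_j,Q_x)$ for
$j<x<\bar j$, together with the symmetric (for $Sp$) or skew (for $SO$)
forms on each $Q_j$. For $GL_n$ the pieces are the $\Hom_\CC(Q_j,Q_i)$,
$j<i$. The maps $d$ are the graded pieces of the map from this tangent space
to the sum of the normal spaces of the three Schubert cells. We record two
consequences.
\begin{itemize}
\item[(D)] The pairs (point of $C_M$, flag whose $Q_x$ have given types)
form a smooth variety, of dimension $\dim C_M$ plus the sum of the indices.
So if a general $M$ has such a flag, this sum is $\ge0$.
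\item[(L)] \defn{Levi-movability} \cite{BK06} says that all these maps $d$
are isomorphisms for general $Q_x$. Hence $\BKc\neq0$ if and only if all rank
one coefficients are nonzero. In that case a general $M$ has exactly $\BKc$
flags of the given types, and in each, $Q_1,\dots,Q_r,Q_0$ are general and
independent.
\end{itemize}

\begin{Proposition}[\cite{Ri,Re11}]\label{prop:fibration}
Let $P\subset P'$. A Levi-movable triple on $G/P$ induces Levi-movable
triples on $G/P'$ and $P'/P$, and $\BKc$ is the product of their coefficients.
\end{Proposition}

A \defn{weighting} $w$ is a triple of weakly increasing functions
$w_m:\mathbb Z\to\mathbb Z$. It defines a degree and a globally generated
line bundle on $C_B$,
\[ \deg_wB=\sum_{m,p}w_m(p)\dim\gr^p_mB,\qquad
   \LL_w=\bigotimes_{m,p}(\det\gr^p_mB)^{-w_m(p)}. \]
Adding constants with sum zero to the $w_m$ changes neither. Let $H(B,w)$ be
the space of $GL(B)$-invariant sections of $\LL_w$.

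Define weightings by
\[ (w_A)_m(p)=\#\{m\text{th weights of $A$ that are}\le p\},\quad
   (w^B)_m(p)=\#\{m\text{th weights of $B$ that are}<p\}, \]
subtracting $2\dim A$ and $\dim B$ respectively when $m=1$. Then
$\deg_{w_A}B=\ip AB=-\deg_{w^B}A$, and $\theta$ is an element of
$H(A,w^B)\otimes H(B,w_A)$. Its \defn{rank} is its rank as a tensor.

\begin{Proposition}[\cite{Be}]\label{prop:basis}
Let a Grassmannian problem have $c>0$ solutions $A_a\subset M$, for general
$M$, and put $B_a=M/A_a$. Then $\dim H(A,w^B)=\dim H(B,w_A)=c$, and
$\theta(A_a,B_b)\ne0$ exactly when $a=b$.
\end{Proposition}

So $\theta$ has rank $c$, the sections $\theta(A,\cdot)$ span $H(B,w_A)$, and
an element of $H(B,w_A)$ vanishing at all the $B_a$ is zero.

\section{Isotropic Grassmannians, and an inequality}\label{sec:trace}

Let $G$ be $Sp_{2n}$ or $SO_{2n+1}$. Given $V$, and a filtered space $W$ with
a form, let $\HH(W)$ be the space of sections of $\LL_{w_V}$ on $C_W$ that are
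invariant under the isometries of $W$.

\begin{Proposition}\label{prop:trace}
Suppose $r=1$ and $\BKc\neq0$, and write $V=Q_1$, $W=Q_0$. Then $\HH(W)$ is
spanned by the sections $\theta(V,\cdot)$, and
$\BKc=\ell\cdot\dim\HH(W)$, where the integer $\ell$ depends only on the
deflation to $\{1,\bar1\}$. For $Sp_{2n}$, $\ell$ is the intersection number of
this deflation on the Lagrangian Grassmannian.
\end{Proposition}

\begin{proof}
\emph{Step 1: the number $\ell$.}
In the orthogonal case, if the middle of a word reads $1\,0\cdots0\,\bar1$,
give all of these positions the weight $n+1$. This replaces a complete flag by
a partial one, and does not change the Schubert variety, the determinants, or
$\HH(W)$. For both groups, the Schubert varieties are the sets of isotropic
$V'$ with $\dim(V'\cap F_m^p)\ge\dim F_m^pV$ for all $p$.

Let $M'$ be a general deformation of $V\oplus V^*$, as a filtered space with a
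form. Let $\ell$ be the number of maximal isotropic subspaces of $M'$
satisfying these inequalities. Raising the weights of a maximal isotropic
subspace strictly raises the codimension of its Schubert cell. The one
exception is the exchange of the two innermost weights in the orthogonal case,
and we have just identified those. So by (D) these subspaces all have the type
of $V$. They are general in $C_V$, and $0<\ell<\infty$ since
$\theta_\pm(V)\not\equiv0$.

\emph{Step 2: a regular section.}
Let $X=C_M$, and let $Y^\circ$ be the variety of pairs $(x,V)$ with
$V\subset M$ isotropic of the given type; put $W=V^\perp/V$. The projection
$\eta:Y^\circ\to X$ has degree $\BKc$ and Jacobian
$\theta(V,W)\theta_\pm(V)$. Take the closure of $Y^\circ$ in the space
recording $x$, $V$ and the three flags in $V$, and let $Y$ be a resolution of
it that is an isomorphism over $Y^\circ$. The flags in $V$ define the line
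bundle $\LL=\LL_{w^W}$ on $Y$. We claim that for $s\in\HH(W)$, the product
$s(W)\theta_\pm(V)$ is a regular section of $\omega_{Y/X}\otimes\LL^{-1}$.

Locally over the isotropic Grassmannian, $Y^\circ$ is the product of the base
and three $P$-orbits $O_m$ in flag manifolds $X_m$. There $\omega_{Y/X}$ is the
product of the determinants of the normal bundles $N_m$ of the $O_m$. Let $L$
be the Levi factor of $P$. Its center contracts $O_m$ to a flag manifold $C_m$
of $L$, and $C_1\times C_2\times C_3=C_V\times C_W$. Choose root vectors
$\xi_1,\dots,\xi_l$ giving a basis of $N_m$ at a torus-fixed point of $C_m$.
The section $\xi_1\wedge\dots\wedge\xi_l$ of $\det N_m$ has the same central
weight as the fibers along $C_m$, so it is pulled back from $C_m$. By the
Borel-Weil theorem its $L$-translates span $H^0(C_m,\det N_m)$. All of them
come from global sections of
$\bigwedge^lT_{X_m}=\Omega_{X_m}^{\dim O_m}\otimes\omega_{X_m}^{-1}$, and
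differential forms pull back to regular forms on $Y$.

Hence every section on $C_V\times C_W$ of the line bundle containing the
Jacobian, invariant or not, gives a local section of $\omega_{Y/X}$ that is
regular along $Y\setminus Y^\circ$. Apply this to $s\theta_\pm$ times an
arbitrary section of $\LL$ on $C_V$. Since $\LL$ is globally generated, the
claim follows.

\emph{Step 3: its trace.}
Fix a general $W_0\in C_W$, and put
$\Omega=\theta(V,W_0)\,s(W)\,\theta_\pm(V)\in H^0(Y,\omega_{Y/X})$. The trace map
$R\eta_*\omega_{Y/X}\to\mathcal O_X$ \cite{Ha} sends $\Omega$ to a regular
function on $X$, hence a constant. At a general point, with solutions
$(V_a,W_a)$, its value is the left side of
\begin{equation}\label{eq:trace}
 \sum_{a=1}^{\BKc}\frac{s(W_a)}{\theta(V_a,W_a)}\,\theta(V_a,W_0)=\ell\,s(W_0).
\end{equation}
To prove \eqref{eq:trace} we evaluate at the point $x_0=M'\oplus W_0$. The
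projection $M\to W_0$ restricts to a section $v$ of the bundle
$E=\Hom_\CC(V,W_0)$ on $Y$. In the fiber over $x_0$ it vanishes exactly at the
$\ell$ subspaces of step 1. At each of these $\eta$ is \'etale and $W=W_0$, so
each contributes $s(W_0)$.

After replacing $X$ by an \'etale neighborhood of $x_0$, $Y$ is the disjoint
union of these $\ell$ sheets and a piece $Y'$, proper over $X$, on which $v$
never vanishes. We must show that $Y'$ contributes $0$. Write
$d=d_{V,W_0}:E\to E'$, and let $z=(z_i)$ be coordinates centered at $x_0$.
Choose $g_m(z)\in G$ with $g_m(0)=1$ carrying the $m$th flag at $x_0$ to the
$m$th flag at $z$. The projection composed with $g_m(z)^{-1}$ preserves the
$m$th filtration. Therefore $dv=\sum z_ih_i$, with the $h_i$ global sections
of $E'$ on $Y'$.

The exterior powers of $d$, and of the transpose of $(h_i)$, give maps of
Koszul complexes
\[ \Kos(v)\to\Kos(dv)\otimes\LL\to\Kos(z)\otimes\LL, \]
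whose composite in degree $0$ is multiplication by $\det d=\theta(V,W_0)$.
The complex $\Kos(v)$ is exact on $Y'$. So, using step 2, $\Omega$ maps to
zero in $\mathbb H^0(Y',\Kos(z)\otimes\omega_{Y/X})$. The value of the trace
at $x_0$ factors through this group, as $\Kos(z)$ resolves the residue field
at $x_0$. This proves \eqref{eq:trace}.

Since $W_0$ was general, \eqref{eq:trace} writes $\ell$ times the identity of
$\HH(W)$ as a sum of $\BKc$ operators of trace $1$, with images spanned by the
$\theta(V_a,\cdot)$. Both assertions follow.
\end{proof}

Now let $r$ be arbitrary and $\BKc\ne0$. Put $W_j=V_j^\perp/V_j$, and let
$\HH_j$ denote $\HH$ formed with $V=Q_j$. Propositions \ref{prop:fibration}
and \ref{prop:trace} give
\begin{equation}\label{eq:coarse}
 \BKc=\prod_j\ell_j\dim\HH_j(W_j),\qquad c_j=\ell_j\dim\HH_j(Q_0),
\end{equation}
with the same $\ell_j$ in both.

\begin{Corollary}\label{cor:ineq}
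For $Sp_{2n}$ and $SO_{2n+1}$ we have
$\BKc\le\prod_jc_j\prod_{j<i}c_{ji}c_{j\bar i}$, and $\BKc=1$ if and only if all
rank one coefficients are $1$.
\end{Corollary}

\begin{proof}
By (L) we may assume $\BKc\neq0$, and a general $W_j$ has a flag with general
subquotients $Q_x$, $j<x<\bar j$. So $\dim\HH_j(W_j)$ is the rank of
$\theta(Q_j,W_j)=\prod_x\theta(Q_j,Q_x)$, as a tensor between $Q_j$ and the other
variables. The factors have ranks $c_{jx}$ for $x\ne0$, and $c_j/\ell_j$ for
$x=0$. The rank of a product is at most the product of the ranks. If a product
has rank $1$, its divisor is a sum of divisors pulled back from the two sides,
so each factor has rank $1$.
\end{proof}

\section{Stable decompositions}\label{sec:stable}

Fix a weighting $w$, and coarsen all filtrations by replacing each weight $p$
by $w_m(p)$. In this section, types, $\Hom$, $\Ext$ and indices refer to the
coarsened filtrations. A space of degree $0$ is \defn{semistable} if its
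subspaces have degree $\le0$. This is GIT semistability for $\LL_w$. The
semistable spaces form an abelian category, whose simple objects are called
\defn{stable} \cite{DOR}. The points of the GIT quotient $\MM_\beta$ for a type
$\beta$ are the possible sums $\gr B$ of Jordan-H\"older factors.

For nonisomorphic stable $S,S'$ we have $\ip S{S'}=-\dim\Ext(S,S')\le0$. If
$\delta$ is the type of a stable space then $\dim\MM_\delta=1-\ip\delta\delta$.
Call $\delta$ \defn{rigid} if this is $0$, and \defn{tame} if it is $1$. In the
tame case $\MM_\delta$ is a normal unirational curve, so is $\PP^1$, and every
invariant rational function on $C_\delta$ is a function on $\PP^1$. Hence any
nonzero $H(\delta,w')$ is a fixed section times the binary forms of some degree
$a$. Likewise $\Sym^bH(\delta,w')$ is then the space of forms of degree $a$ on
$\Sym^b\PP^1=\PP^b$.

For symplectic $W$ we take $w=w_V+w^{V^*}$, which can be normalized to change
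sign under duality. On $C_W$ we have $\LL_w=\LL_{w_V}^2$, and $\LL_{w_V}$ pulls
back to $\LL_w$ under $S\mapsto S\oplus S^*$. The points of the GIT quotient are
again the spaces $\gr W$. Each is an orthogonal sum of \defn{blocks}, unique up
to isometry \cite{DW02}. A block is either a stable symplectic space, or
$S\oplus S^*$ with $S$ stable and not symplectic.

Call a weighting $w'$ a \defn{summand} of $w$ for $\beta$ if $w-w'$ is also a
weighting, and $H(\beta,w')$ and $H(\beta,w-w')$ are nonzero. The factors of a
general $B$ then have degree $0$ for $w'$, because a subspace has degree $\le0$
for both $w'$ and $w-w'$. In the symplectic case we use only $w'=w_V$, and
assume $\theta(V,W)\not\equiv0$.

\begin{Lemma}\label{lem:descent}
Let $X=C_\beta$, with general linear or symplectic structure group. Let
$C\to X$ be a map from a product of varieties $C_\delta$ with $\deg_w\delta=0$,
given by direct sum, by orthogonal sum, or by $S\mapsto S\oplus S^*$. The induced
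map $\phi$ of GIT quotients is finite.

Suppose $\phi$ is onto, and let $\sigma\ne0$ be an invariant section of
$\LL_{w'}$ on $X$, where $w'$ is a summand. Then restriction identifies the
invariant sections on $X$ with the invariant sections $s$ on $C$ for which
$s/\sigma$ is constant on general fibers of $\phi$.
\end{Lemma}

\begin{proof}
Sums of semistable spaces are semistable. So for $w$, and likewise for $w'$,
the invariants of $X$ have no common zero on the semistable locus of $C$. Hence
the invariant ring of $C$ is finite over that of $X$.

A general $B$ degenerates to $\gr B$ along a one-parameter subgroup acting
trivially on the fiber of $\LL_{w'}$. So invariant sections take the same value
at $B$ and at $\gr B$. Restriction is therefore injective, and the condition on
$s$ is necessary. If it holds, $s$ is the restriction of a rational invariant
section on $X$. By finiteness this satisfies a monic equation with regular
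coefficients, so it is regular.
\end{proof}

For the general linear group, the next lemma is essentially in \cite{DW11}.

\begin{Lemma}\label{lem:decomp}
Suppose a general $B$ of type $\beta$ is semistable, with $b_\delta$ factors of
type $\delta$.
\begin{enumerate}
\item The map $\prod\Sym^{b_\delta}\MM_\delta\to\MM_\beta$ is finite and
birational, so the factors are general and independent. Any subcollection of
them is the set of factors of a general space of their total type.
\item $H(\beta,w')=\bigotimes\Sym^{b_\delta}H(\delta,w')$ for any summand $w'$.
\item If $b_\delta\ge2$ then $\delta$ is rigid or tame. The types can be ordered
so that $\ip\delta{\delta'}=0$ whenever $\delta$ precedes $\delta'$.
\end{enumerate}
Parts (1) and (2) also hold for a general symplectic $W$, with blocks in place
of factors and $\HH$ in place of $H$.
\end{Lemma}

\begin{proof}
The map in (1) is finite by lemma \ref{lem:descent}, dominant by hypothesis,
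and generically injective by uniqueness of the factors or blocks. It factors
through the finite map in which a subcollection is replaced by the moduli space
of its total type. Comparing dimensions finishes (1).

Exchanging two equal summands of type $\delta$ acts on the fiber of $\LL_{w'}$
by $(-1)^{\deg_{w'}\delta}=1$. So $\sigma$ restricts to a symmetric tensor, and
(2) follows from lemma \ref{lem:descent}.

If $b_\delta\geq2$, a general space of type $2\delta$ has a subspace of type
$\delta$, so $\ip\delta\delta\ge0$ by (D). Finally, suppose that distinct types
satisfy $\ip{\delta_k}{\delta_{k+1}}<0$ cyclically. A general space of type
$\sum\delta_k$ has a subspace of some type $\delta_k$, so
$\sum_{l\ne k}\ip{\delta_k}{\delta_l}\ge0$ by (D). All the terms are $\le0$ and
one is negative, a contradiction. Hence the required order exists.
\end{proof}

\section{The product formula}\label{sec:product}

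Let $G=Sp_{2n}$ and $\BKc\ne0$. Define
\[ \kappa(a;b_1,\dots,b_l)=\binom{a+b_1+\dots+b_l}{a}\Big/
   \prod_k\binom{a+b_k}{a}. \]
This is at most $1$, with equality exactly when $a=0$ or at most one $b_k$ is
nonzero. We now define two kinds of correction factor.

First fix $j$, and put $V=Q_j$ and $w=w_V+w^{V^*}$. Concretely, $w_m(p)+\dim V$
is the number of letters $j,\bar j$ before position $p$ in $\pi^m$. For
$j<x<\bar j$ a general $Q_x$ is $w$-semistable, since
$\theta(V,Q_x)\theta(Q_x,V^*)\ne0$. Let $\delta$ be a tame type occurring in one
of these $Q_x$ with $x\ne0$. For $x\neq0$ let $b_x$ be its multiplicity in $Q_x$,
and let $b_0$ be the number of blocks $S\oplus S^*$ in $Q_0$ with $S$ of type
$\delta$. Put $a=\dim H(\delta,w_V)-1$ and $a^*=\dim H(\delta,w^{V^*})-1$. Taking
one factor for each unordered pair $\{\delta,\delta^*\}$, set
\begin{equation}\label{eq:nuj}
 \nu_j=\prod_{\delta\ne\delta^*}\kappa\big(a+a^*;(b_x)_{j<x<\bar j}\big)\
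 \prod_{\delta=\delta^*}\Bigg(\kappa(a;b_0,b_{j+1},\dots,b_r)
 \prod_{i>j}\frac{\binom{a+b_i}{a}}{\binom{2a+b_i}{2a}}\Bigg).
\end{equation}

Next fix $j<i$, and put $V=Q_j$, $U=Q_i$. Let $u_m(p)$ be the number of letters
$\bar j,\bar i$ before position $p$ in $\pi^m$, plus $1$ if $p>n$. Subtract
$\dim V+\dim U+1$ when $m=1$. Then $\theta_+(V)\theta(V,U^*)\theta_+(U)$ is a
nonzero element of $H(V,u)\otimes H(U,u)$. So general $V$ and $U$ are
$u$-semistable, and $w^{V^*}$ is a summand of $u$ for $U$. For a tame type
$\epsilon$ occurring $e>0$ times in $V$ and $f>0$ times in $U$, put
$g=\dim H(\epsilon,w^{V^*})-1$. Set
\begin{equation}\label{eq:nuji}
 \nu_{ji}=\prod_\epsilon\kappa(f;e,g),\qquad\text{and finally}\qquad
 \nu=\prod_j\nu_j\prod_{j<i}\nu_{ji}.
\end{equation}

The two kinds of factor are linked by the following spaces. For a type $\beta$
let
\[ \BB(\beta)=H(\beta,w_V)\cdot H(\beta,w^{V^*})\subset H(\beta,w) \]
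be the span of the products of sections.

\begin{Lemma}\label{lem:outer}
$\dim\HH_j(W_j)=\nu_j\cdot\dim\HH_j(Q_0)\cdot\prod_{i>j}\dim\BB(Q_i)$.
\end{Lemma}

\begin{proof}
By (L), $\gr W_j$ is the sum of $\gr Q_0$ and the spaces $S\oplus S^*$, where $S$
runs over the factors of general $Q_i$, $i>j$. Lemma \ref{lem:decomp}(2) factors
every space in the statement, so we may compare them one type at a time. Rigid
types contribute $1$, and types of blocks occurring only in $Q_0$ contribute
equally to both sides.

Let $S$ be a factor of some $Q_i$, of nonrigid type $\delta$. Let $\xi$ be the
type of $S\oplus S^*$. The space $S$ is not symplectic: otherwise $W_j$ would
have two isomorphic blocks moving in a positive-dimensional family, against
lemma \ref{lem:decomp}(1). So $S\oplus S^*$ is a block, general of type $\xi$.
By proposition \ref{prop:trace}, $\HH_j(W_j)$ is spanned by the
$\theta(V,\cdot)$. Hence $\HH_j(\xi)$ is spanned by the sections
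$\theta(V,S)\theta(S,V^*)$, and
\begin{equation}\label{eq:incl}
 \HH_j(\xi)\subset\BB(\delta).
\end{equation}

\emph{Suppose $\delta\ne\delta^*$.} Then $\MM_\delta\to\MM_\xi$ is birational, so
lemma \ref{lem:descent} and \eqref{eq:incl} give
$\HH_j(\xi)=H(\delta,w)=\BB(\delta)$. If $\xi$ occurs only once in $W_j$, it
contributes equally to both sides.

If it occurs twice or more, a general symplectic space of type $2\xi$ has an
isotropic flag with stable steps $T,T'$ of types in $\{\delta,\delta^*\}$. Here
$T,T^*,T',T'^*$ are pairwise nonisomorphic. By (D),
\[ \ip T{T'}+\ip T{T'^*}+\chi_+(T)+\chi_+(T')\ge0. \]
Each term is $\le0$, so each is $0$. One of the first two equals
$\ip\delta\delta$, so $\delta$ is tame.

For tame $\delta$, $\BB(\delta)$ consists of the binary forms of degree
$A=a+a^*$. So $\xi$ contributes $\binom{A+\sum b_x}{A}$ to the left side, and
$\binom{A+b_0}A$ to $\dim\HH_j(Q_0)$. In $\BB(Q_i)$, the type $\delta$ contributes
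the products of forms of degrees $a$ and $a^*$ on $\PP^{b_i}$, of dimension
$\binom{A+b_i}A$. Similarly $\delta^*$ contributes $\binom{A+b_{\bar i}}A$. The
ratio is the first factor in \eqref{eq:nuj}.

\emph{Suppose $\delta=\delta^*$.} A general space of type $\xi$ has a stable
subspace of type $\delta$. This is not symplectic, so it is isotropic, and
$\chi_+(\delta)\ge0$ by (D). Let $\mathbf 1$ be the line with all weights $0$.
Counting diagonal entries gives
\[ \chi_+(\delta)-\chi_-(\delta)=\ip\delta{\mathbf 1}\le0,
 \qquad\text{while}\qquad
 \chi_+(\delta)+\chi_-(\delta)=\ip\delta\delta\le0. \]
So $\chi_\pm(\delta)=0$ and $\delta$ is tame.

A stable orthogonal space of type $\delta$ has no nonzero filtered skew form.
As $\chi_-(\delta)=0$, it has no orthogonal deformations, so there are only
finitely many such spaces. Duality is therefore a nontrivial involution of
$\MM_\delta=\PP^1$, say $t\mapsto-t$, and its orbits are the general fibers of
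$\MM_\delta\to\MM_\xi$. We have $a=a^*$. Up to a fixed section, $\BB(\delta)$
consists of the polynomials of degree $\le 2a$, and $\theta(V,S)\theta(V,S^*)$
has the form $p(t)p(-t)$. By lemma \ref{lem:descent} and \eqref{eq:incl},
$\HH_j(\xi)$ consists of the even polynomials, and has dimension $a+1$. The three
contributions are now $\binom{a+b_0+\sum_{i>j}b_i}a$, $\binom{a+b_0}a$ and
$\prod_{i>j}\binom{2a+b_i}{2a}$. Their ratio is the second factor in
\eqref{eq:nuj}.
\end{proof}

\begin{Lemma}\label{lem:inner}
$\dim\BB(Q_i)=\nu_{ji}\,c_{ji}\,c_{j\bar i}$.
\end{Lemma}

\begin{proof}
Here stability refers to $u$. Let $Q$ be general of the type of $V\oplus U$. It
has $c_{ji}$ subspaces $V_a$ of the type of $V$, with quotients $U_a$. The factors
of $Q$ are those of $V_a$ together with those of $U_a$. By lemma
\ref{lem:decomp}(3), the nonrigid types common to $V$ and $U$ are exactly the tame
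types $\epsilon$ in \eqref{eq:nuji}. For each, the factors of type $\epsilon$ in
$V$ and $U$ are the roots of binary forms $p_\epsilon(V)$ and $q_\epsilon(U)$, of
degrees $e$ and $f$. We take the coefficients of each form to be invariant
sections without a common divisor.

\emph{Step 1: $\prod_\epsilon\Res(p_\epsilon,q_\epsilon)$ divides $\theta(V,U)$.}
Since the coefficients have no common divisor, every component of the divisor of a
resultant dominates both $C_V$ and $C_U$. The forms are general and independent,
so the product of the resultants has reduced divisor. It is therefore enough to
show that $\theta(V,U)=0$ when $V$ and $U$ are each general and share a factor $S$
of type $\epsilon$.

Order the types in $Q$ as in lemma \ref{lem:decomp}(3). Then $\Hom$ and $\Ext$
vanish from earlier to later types. So $V$ has a subspace $V'$ made of its factors
of types $\le\epsilon$, and $U$ has a quotient $U''$ made of its factors of types
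$\ge\epsilon$. Distinct stable spaces of type $\epsilon$ have no $\Hom$ or $\Ext$
between them. Hence $\Ext(V',U'')$ contains $\Ext(S,S)\neq0$. This is a quotient
of $\Ext(V,U)$ for the coarsened filtrations, which in turn is a quotient of
$\Ext(V,U)$ for the original ones. So $\theta(V,U)=0$.

\emph{Step 2: counting solutions.}
Each solution $V_a\subset Q$ splits the $e+f$ factors of type $\epsilon$ into sets
of sizes $e$ and $f$, for every $\epsilon$. The general fiber of the GIT quotient
map of $C_Q$ is smooth and connected, hence irreducible. So by lemma
\ref{lem:decomp}(1), the cover of $C_Q$ parametrizing such splittings is
irreducible. The cover parametrizing solutions maps to it, so each splitting
arises from the same number
\[ c'=c_{ji}\Big/\prod_\epsilon\binom{e+f}{f} \]
of solutions. Fix one splitting, with solutions $U_1,\dots,U_{c'}$. These all have
the same stable factors.

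\emph{Step 3: factoring $H(U,w_V)$.}
Let $\RR$ be spanned by the products, over $\epsilon$, of forms of degree $e$ in
the coefficients of $q_\epsilon$. Then $\dim\RR=c_{ji}/c'$. Let $H'$ be the space
of invariant sections of the line bundle for which $\RR\cdot H'\subset H(U,w_V)$.
By step 1 and proposition \ref{prop:basis} this inclusion is an equality, so
$\dim H'\ge c'$.

Suppose $s\in H'$ vanishes at $U_1,\dots,U_{c'}$. Then
$s\cdot\prod\Res(p_\epsilon(V_1),q_\epsilon)$ vanishes at every $U_a$, since in any
other splitting some $q_\epsilon(U_a)$ shares a root with $p_\epsilon(V_1)$. By
proposition \ref{prop:basis}, $s=0$. So evaluation at $U_1,\dots,U_{c'}$ is an
isomorphism $H'\cong\CC^{c'}$.

\emph{Step 4: conclusion.}
We have $\BB(U)=H'\cdot\mathcal K$, where $\mathcal K=\RR\cdot H(U,w^{V^*})$. By
lemma \ref{lem:decomp}(2), ratios of elements of $\mathcal K$ depend only on the
stable factors of $U$. So they take the same values at $U_1,\dots,U_{c'}$. Consider
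a relation $\sum s_lk_l=0$, with $(s_l)$ a basis of $H'$ and $k_l\in\mathcal K$.
Evaluating it at these points and using step 3 gives $k_l(U_1)=0$. As $U_1$ is
general, $k_l=0$. Thus $\dim\BB(U)=c'\dim\mathcal K$.

The space $H(U,w^{V^*})$ has dimension $c_{j\bar i}$. By lemma \ref{lem:decomp}(2),
it has for each $\epsilon$ a tensor factor consisting of the forms of degree $g$ on
$\PP^f$. Multiplication by $\RR$ replaces this by the forms of degree $e+g$.
Therefore
\[ \dim\BB(U)=c_{ji}\,c_{j\bar i}\prod_\epsilon
   \frac{\binom{e+f+g}{f}}{\binom{e+f}f\binom{f+g}f}. \qedhere \]
\end{proof}

\begin{Theorem}\label{thm:main}
For $G=Sp_{2n}$, $\BKc$ is nonzero exactly when all rank one coefficients are, and
then
\[ \BKc=\nu\cdot\prod_j c_j\cdot\prod_{j<i}c_{ji}\,c_{j\bar i}. \]
We have $\nu\le1$, with equality if and only if equality holds for every deflation
to $0$ and at most three pairs $\{j,\bar j\}$.
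\end{Theorem}

\begin{proof}
The first assertion is (L). For the formula, substitute lemmas \ref{lem:outer} and
\ref{lem:inner} into \eqref{eq:coarse}. Every factor in \eqref{eq:nuj} and
\eqref{eq:nuji} is at most $1$. A factor that is less than $1$ remains so after
keeping only $j$ and at most two suitable further indices. Deflation does not
change the data attached to the indices that are kept, so the last assertion
follows.
\end{proof}

\begin{Corollary}\label{cor:GL}
For a Levi-movable triple on a flag manifold of $GL_n$,
\[ \BKc=\prod_{j<i}c_{ji}\cdot\prod_j\prod_\delta\kappa(a;b_{j+1},\dots,b_r). \]
Here $\delta$ runs over the tame types for the weighting $w_{Q_j}$, $b_i$ is the
multiplicity of $\delta$ in a general $Q_i$, and $a=\dim H(\delta,w_{Q_j})-1$.
\end{Corollary}

\begin{proof}
Write $\bar\pi$ for $\pi$ reversed and barred, and consider the symplectic words
$\pi^1\bar\pi^1$, $\pi^2\bar\pi^2$, $\bar\pi^3\pi^3$. On the Lagrangian Grassmannian
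they give the classes $1$, $1$ and a point. So they have the same $\BKc$ and $c_{ji}$
as the original triple, and all $c_{j\bar i}$ and $c_j$ are $1$. The weighting
$w^{V^*}$ is constant on the unbarred letters of each word, so $g=0$ and $a^*=0$ for
all types occurring in the $Q_i$. Thus $\nu_{ji}=1$. If $\delta$ occurs in some $Q_i$
and has $a>0$, then $\delta^*$ occurs in none. So \eqref{eq:nuj} reduces to the stated
product.
\end{proof}

\begin{Example}\label{ex:weyl}
Take all three words to be $1\,2\cdots r\,\bar r\cdots\bar2\,\bar1$ repeated three
times. Every rank one coefficient is $2$. Each $Q_x$ is $\CC^3$ with three complete
flags, and is stable and tame for the relevant weightings $w$ and $u$. All these types
agree, are self-dual for $w$, and have $a=e=f=g=1$. So $\nu_{ji}=3/4$ and
$\nu_j=(r-j+1)/3^{r-j}$, giving
\[ \BKc=2^rr!\qquad\text{against}\qquad\prod c_H=2^{r^2}. \]
For $r=2$ this agrees with the projection to $LG(6,12)$, which gives
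$\BKc=c_{12}\int\sigma_{43}^3=2\cdot4$. Likewise, for $GL_{3r}$, repeating
$1\,2\cdots r$ three times gives $\BKc=r!$ against $2^{\binom r2}$.
\end{Example}

\section{Other groups}\label{sec:other}

Let $G$ be any reductive group, and $L$ the Levi factor of $P$. Restrict the roots of
$G$ to the center of $L$. For each line $H$ spanned by a nonzero restricted root, let
$L_H\supset L$ be the Levi subgroup whose roots restrict into $H$. Then $P\cap L_H$ is
a maximal parabolic of $L_H$. Three Schubert cells through the base point of $G/P$,
stable under the maximal torus, are orbits of three Borel subgroups. Intersecting these
with $L_H$ gives a triple for $L_H/(P\cap L_H)$, whose Belkale-Kumar coefficient is the
\defn{rank one coefficient} $c_H$. In types $A$, $B$, $C$ these are the numbers used
above. As in (L), $\BKc\ne0$ exactly when all $c_H\ne0$.

\begin{Theorem}\label{thm:other}
Let $G$ be simple, not of type $F_4$. If its Dynkin diagram has no trivalent vertex,
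then $\BKc\le\prod_Hc_H$, and $\BKc=1$ if and only if all $c_H=1$. Otherwise there is
a triple on some $G/P$ with all $c_H=1$ and $\BKc=2$.
\end{Theorem}

\begin{proof}
Types $B$ and $C$ are corollary \ref{cor:ineq}. Type $A$ follows from type $C$ by the
construction in corollary \ref{cor:GL}. In type $G_2$, either $P$ is maximal and there
is nothing to prove, or $P=B$ and all nonzero coefficients are $1$ by
\cite[Theorem 1]{FR}.

Now let $G=SO_8$, and let $P$ stabilize a line inside a maximal isotropic subspace, so
that $\dim Q_1=1$ and $\dim Q_2=3$. There are three lines $H$. Their tangent spaces are
$\Hom_\CC(Q_1,Q_2)$, $\Hom_\CC(Q_1,Q_2^*)$ and $\bigwedge^2Q_2^*$, and each
$L_H/(P\cap L_H)$ is $\PP^3$. Take all three words to be
\[ 2\,\bar2\,1\,\bar2\,2\,\bar1\,2\,\bar2. \]
The weights of $Q_1$, $Q_2$ and $Q_2^*$ are $\{3\}$, $\{1,5,7\}$ and $\{2,4,8\}$. So the
Schubert cell imposes exactly one condition on each of the three tangent spaces, coming
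from $3>1$, $3>2$ and $5+7>9$ respectively. Each $c_H$ therefore counts the intersection
of three planes in $\PP^3$, and equals $1$. In particular the triple is Levi-movable.

Project to the six-dimensional quadric of isotropic lines. Each word gives the square
$h^2$ of the hyperplane class on the base, and a plane in the fiber $\PP^3$. By
proposition \ref{prop:fibration}, $\BKc=\int h^6=2$.

Any $G$ whose diagram has a trivalent vertex has a parabolic $P'$ with Levi factor of
type $D_4$. Choose $P\subset P'$ and a triple inducing the one above on $P'/P$, and the
classes $1$, $1$ and a point on $G/P'$. For each new line $H$ the induced triple is again
$1$, $1$ and a point, so $c_H=1$. By proposition \ref{prop:fibration}, $\BKc=2$.
\end{proof}

\end{document}
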